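\documentclass[11pt,reqno]{amsart}
\usepackage[body={7in,9in},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\J}{\mathcal J}
\newcommand{\T}{\mathcal T}
\newcommand{\Tl}{\mathcal T_{lin}}
\newcommand{\BUC}{\mathrm{BUC}}

\begin{document}

\title[Toeplitz algebras without translation invariance]{Toeplitz algebras over Fock and Bergman spaces without translation invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Zhao proved that the Toeplitz algebra of a translation invariant closed subalgebra of $\BUC(\C^n)$ is the closed linear span of its generators. We find the condition that replaces translation invariance, both on the $p$-Fock spaces and on the weighted $p$-Bergman spaces of the ball, $1<p<\infty$: the symbols need only be closed under unitary averages of products of two translates. For every closed space of bounded symbols that is preserved by the Berezin transforms, this condition on its uniformly continuous part is necessary and sufficient for linear generation at all weights. In one variable it says that the smooth symbols form a Poisson algebra. It is then forced by two incommensurable weights on the plane and, for $C^*$-algebras, by a single weight on the disc. For $C^*$-algebras we also remove all invariance from the ideals in the Wu--Zhao theorem. Finally, we show that their theorem fails without uniform continuity.
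\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We first set up a common notation for Fock and Bergman spaces. Let $X$ be $\C^n$ or the unit ball $\B_n$, with the Euclidean or the Bergman distance $d$, and let $dV$ be Lebesgue measure. Put
\begin{align*}
\kappa(z,w)&=e^{-z\cdot\overline w},& d\lambda&=dV,& \nu_0&=0&&\text{if }X=\C^n,\\
\kappa(z,w)&=1-z\cdot\overline w,& d\lambda&=(1-|z|^2)^{-n-1}dV,& \nu_0&=n&&\text{if }X=\B_n.
\end{align*}
A \emph{weight} is a number $\nu>\nu_0$. It determines a probability measure $d\mu_\nu=c_\nu\kappa(z,z)^\nu d\lambda$, and $c_\nu\sim(\nu/\pi)^n$ as $\nu\to\infty$. For $1<p<\infty$, let $A^p_\nu$ consist of the holomorphic functions in $L^p(e^{-p\nu|z|^2/2}dV)$ if $X=\C^n$, and in $L^p(d\mu_\nu)$ if $X=\B_n$. The first is the Fock space $F^p_t$ with $t=1/\nu$. The second is the unweighted Bergman space $L^p_a$ when $\nu=n+1$. Under the pairing $\langle\varphi,\psi\rangle=\int\varphi\overline\psi\,d\mu_\nu$, the dual of $A^p_\nu$ is $A^q_\nu$, where $1/p+1/q=1$. Standard facts about these spaces are taken from \cite{Zhu,Zhu2}.

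The reproducing kernels of $A^2_\nu$ are $K_z=\kappa(\cdot,z)^{-\nu}$, and $k_z=\kappa(z,z)^{\nu/2}K_z$ are the normalized kernels. For $f\in L^\infty(X)$ and a bounded operator $A$ on $A^p_\nu$, the Toeplitz operator and the Berezin transforms are
$$T_f\varphi(z)=\int_Xf(w)\varphi(w)\kappa(z,w)^{-\nu}d\mu_\nu(w),\qquad B_\nu(A)(z)=\langle Ak_z,k_z\rangle,\qquad B_\nu f=B_\nu(T_f).$$
The maps $f\mapsto T_f$ and $A\mapsto B_\nu(A)\in L^\infty(X)$ are bounded and injective.

Let $G$ be the group of holomorphic isometries of $X$. It is unimodular and transitive, and the stabilizer of $0$ is $U(n)$. For $\gamma\in G$ there is a unitary $\pi(\gamma)$ on $A^2_\nu$, unique up to a scalar, that sends each $k_z$ to a multiple of $k_{\gamma z}$. It satisfies $\pi(\gamma)^*T_f\pi(\gamma)=T_{f\circ\gamma}$. Hence, for every $p$,
\begin{equation}\label{ber}
B_\nu f(\gamma0)=\int_Xf(\gamma v)\,d\mu_\nu(v),\qquad B_\nu(T_fT_g)(\gamma0)=\int_{X\times X}f(\gamma v)g(\gamma w)\,dm_\nu(v,w),
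\end{equation}
where $dm_\nu=\kappa(v,w)^{-\nu}d\mu_\nu(v)d\mu_\nu(w)$ is a finite complex measure.

For $\J\subset L^\infty(X)$, let $\T(\J)$ be the closed algebra and $\Tl(\J)$ the closed linear space generated by $\{T_f:f\in\J\}$. We say that $\J$ \emph{generates linearly} on $A^p_\nu$ if $\T(\J)=\Tl(\J)$ there. Let $\BUC(X)$ be the algebra of bounded $d$-uniformly continuous functions. Following \cite{WZ}, a subspace is \emph{translation invariant} if it is preserved by all the maps $\tau_v$, $v\in X$. Here $\tau_vf(z)=f(z+v)$ on $\C^n$ and $\tau_vf(z)=f(\varphi_z(v))$ on $\B_n$, where $\varphi_z$ is the M\"obius involution with $\varphi_z(0)=z$.

Xia \cite{Xia} discovered that $L^\infty(X)$ generates linearly on $L^2_a$ and on $F^2_1$. Fulsche \cite{F20} used Werner's correspondence theory \cite{Werner} to treat $F^p_t$ and translation invariant $C^*$-algebras that are stable under $z\mapsto-z$; see \cite{F24} for the theory at $p=1,\infty$. Wu and Zhao \cite[Theorem 2.1]{WZ} then proved that every translation invariant closed subalgebra $\J$ of $\BUC(\C^n)$ generates linearly, and that translation invariant closed ideals of $\J$ give ideals of $\T(\J)$. On $L^p_a$ they obtained linear generation for $\BUC(\B_n)$ and $C_0(\B_n)$. For other translation invariant algebras they obtained an inclusion $\T(\J)\subset\Tl(\J')$ with an auxiliary space $\J'$.

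Since then, Dewage and Mitkovski \cite{DM1} have treated, for $p=2$, the symbols fixed by a group of holomorphic isometries of $\C^n$, and the quasi-radial symbols on $\B_n$. Xia's theorem was reproved in \cite{DM2} and carried to bounded symmetric domains in \cite{Dew}. Most recently, Fulsche \cite{F26} proved the converse of the Wu--Zhao theorem: a translation invariant closed subspace of $\BUC(\C^n)$ that generates linearly on $F^2_t$ is an algebra.

Radial symbols generate linearly and are not translation invariant, so the reason for linear generation must lie in a weaker property. We show that it is the following one.

\begin{defi}
For $f,g\in\BUC(X)$ and $v,w\in X$, the \emph{spherical product} $f\odot_{v,w}g$ is given by
$$(f\odot_{v,w}g)(\gamma0)=\int_{U(n)}f(\gamma Uv)\,g(\gamma Uw)\,dU,\qquad\gamma\in G,$$
where $dU$ is normalized Haar measure. A closed subspace of $\BUC(X)$ is \emph{spherically closed} if it contains all spherical products of its elements. A closed subspace $\J$ of $L^\infty(X)$ is \emph{Berezin invariant} if $B_\nu\J\subset\J$ for all weights $\nu$.
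\end{defi}

The map $(v,w)\mapsto f\odot_{v,w}g$ is bounded and continuous into $\BUC(X)$, and $f\odot_{0,0}g=fg$. We have the norm convergent integrals
$$f\odot_{v,w}g=\int_{U(n)}(\tau_{Uv}f)(\tau_{Uw}g)\,dU,\qquad B_\nu f=\int_X\tau_vf\,d\mu_\nu(v).$$
So translation invariant closed subalgebras of $\BUC(X)$ have both properties. The same is true of the algebra of functions in $\BUC(X)$ fixed by any subgroup of $G$, and of all intersections of these examples.

The paper is arranged as follows. In Section \ref{suff} we prove that every spherically closed space generates linearly on every $A^p_\nu$ (Theorem \ref{thmA}). This contains \cite[Theorem 2.1]{WZ}, and for $C^*$-algebras it covers all closed ideals. Section \ref{nec} contains the main result, Theorem \ref{thmB}: a Berezin invariant subspace $\J$ of $L^\infty(X)$ generates linearly at all weights if and only if $\J\cap\BUC(X)$ is spherically closed. For $n=1$ this happens if and only if the smooth part of $\J$ is a Poisson algebra. In Section \ref{one} we reduce the number of weights to two on the plane, and to one for $C^*$-algebras on the disc (Theorem \ref{thmC}). Section \ref{ex} shows that one weight is not enough on $\C$, unlike in the translation invariant setting of \cite{F26}, and that finitely many are not enough on $\C^n$, $n\geqslant2$. It also shows that \cite[Theorem 2.1]{WZ} does not extend to translation invariant subalgebras of $L^\infty(\C^n)$.

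We write $(\varphi\otimes\psi)h=\langle h,\psi\rangle\varphi$, and $\lesssim$ denotes an inequality up to a constant factor.

\section{Toeplitz algebras with spherically closed symbols}\label{suff}

In this section $\nu>\nu_0$ and $1<p<\infty$ are fixed. Our aim is the following theorem.

\begin{thm}\label{thmA}
If $\J\subset\BUC(X)$ is spherically closed, then $\T(\J)=\Tl(\J)$ on $A^p_\nu$. Let $\J_1$ be a closed subspace of $\J$, and suppose that either
\begin{itemize}
\item[(a)] $f\odot_{v,w}g\in\J_1$ for all $f\in\J_1$, $g\in\J$ and $v,w\in X$; or
\item[(b)] $\J$ is self-adjoint and $\J_1$ is an ideal of $\J$.
\end{itemize}
Then $\T(\J_1)=\Tl(\J_1)$, and this is a two-sided ideal of $\T(\J)$.
\end{thm}

Translation invariant closed ideals of translation invariant algebras satisfy (a). In (b) no invariance of $\J_1$ is required. For instance, the functions in $\BUC(X)$ that vanish on any given set generate linearly.

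The proof has two steps.
\begin{itemize}
\item[(1)] We write $T_fT_g$ as an integral of operators $Q_{a,b}$ that are holomorphic in $(\overline a,b)$ (Proposition \ref{rep}).
\item[(2)] For $a=b$ these are Toeplitz operators whose symbols are spherical products, and analytic continuation gives the rest (Proposition \ref{local}).
\end{itemize}
The use of an integral representation and of polarization comes from \cite{Xia,WZ}. As in \cite{DM2}, we integrate over the group $G$. Since $G$ is unimodular, its Haar measure can be normalized so that
\begin{equation}\label{haar}
\int_GH(\gamma a)\,d\gamma=\int_XH\,d\lambda\qquad\text{for every }a\in X.
\end{equation}
We also use the $G$-invariant function
$$\delta(x,y)=\frac{\kappa(x,x)\kappa(y,y)}{|\kappa(x,y)|^2},$$
which equals $e^{-d(x,y)^2}$ on $\C^n$ and $(\cosh d(x,y))^{-2}$ on $\B_n$.

\begin{lem}\label{Q}
Let $F$ be a bounded Borel function on $G$ and let $a,b\in X$. The formula
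$$\langle Q_{a,b}(F)\varphi,\psi\rangle=c_\nu\int_GF(\gamma)\,\varphi(\gamma b)\,\overline{\psi(\gamma a)}\,\kappa(\gamma b,\gamma a)^\nu d\gamma,\qquad\varphi\in A^p_\nu,\ \psi\in A^q_\nu,$$
defines an operator on $A^p_\nu$, with $\|Q_{a,b}(F)\|\lesssim\|F\|_\infty$ uniformly for $a,b$ in compact sets. It is holomorphic in $(\overline a,b)$ for the operator norm. If $a=\sigma0$ with $\sigma\in G$, then
\begin{equation}\label{diag}
Q_{a,a}(F)=T_h,\qquad h(\gamma0)=\int_{U(n)}F(\gamma U\sigma^{-1})\,dU.
\end{equation}
\end{lem}

\begin{proof}
Let $a,b$ range over a compact set, and put $x=\gamma a$, $y=\gamma b$. Then
$$|\kappa(y,x)|^\nu=\delta(a,b)^{-\nu/2}\kappa(y,y)^{\nu/2}\kappa(x,x)^{\nu/2}.$$
On $\C^n$, H\"older's inequality and \eqref{haar} give the norm estimate. On $\B_n$, the numbers $\kappa(x,x)$ and $\kappa(y,y)$ are comparable because $d(x,y)$ is bounded. Thus $|\kappa(y,x)|^\nu\lesssim\kappa(y,y)^{\nu/p}\kappa(x,x)^{\nu/q}$, and the same argument applies.

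The integrals over compact subsets of $G$ are holomorphic in $(\overline a,b)$ and obey the same bound. By Vitali's theorem the full integral is holomorphic. A locally bounded operator function with holomorphic matrix coefficients is holomorphic in norm.

For $a=b=\sigma0$, replace $\gamma$ by $\gamma U\sigma^{-1}$ and average over $U$. By \eqref{haar} the result is $\int h\varphi\overline\psi\,d\mu_\nu=\langle T_h\varphi,\psi\rangle$.
\end{proof}

\begin{prop}\label{rep}
Let $f,g\in\BUC(X)$ and $F_w(\gamma)=f(\gamma0)g(\gamma w)$. Then
$$T_fT_g=\lim_{R\to\infty}\int_{d(0,w)<R}Q_{0,w}(F_w)\,d\mu_\nu(w),$$
where the integrals and the limit converge in operator norm.
\end{prop}

\begin{proof}
Since $g$ is uniformly continuous, $w\mapsto F_w$ is continuous for the supremum norm. By Lemma \ref{Q} the integrand is norm continuous. Call the integral $A_R$. Using $\kappa(w,w)=\delta(\gamma0,\gamma w)$, the substitution $y=\gamma w$ and \eqref{haar}, we get
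$$\langle A_R\varphi,\psi\rangle=\iint_{d(x,y)<R}f(x)g(y)\varphi(y)\overline{\psi(x)}\kappa(x,y)^{-\nu}d\mu_\nu(y)d\mu_\nu(x).$$
The same integral over $X\times X$ is $\langle T_fT_g\varphi,\psi\rangle$. It remains to show that
\begin{equation}\label{tail}
\iint_{d(x,y)\geqslant R}\frac{|\varphi(y)\psi(x)|}{|\kappa(x,y)|^\nu}\,d\mu_\nu(y)d\mu_\nu(x)\leqslant o(1)\,\|\varphi\|_p\|\psi\|_q\qquad(R\to\infty).
\end{equation}
On $\C^n$ this is Young's inequality for convolution with $e^{-\nu|x|^2/2}\mathbf 1_{\{|x|\geqslant R\}}$.

On $\B_n$, bound the indicator of $\{d(x,y)\geqslant R\}$ by $(\cosh R)^{-2\varepsilon}\delta(x,y)^{-\varepsilon}$, and put $\alpha=\nu-n-1$. By \cite[Theorem 2.10]{Zhu2}, the kernel
$$\frac{(1-|x|^2)^r(1-|y|^2)^s}{|1-x\cdot\overline y|^{n+1+r+s}}\,dV(y)$$
is bounded on $L^p(d\mu_\nu)$ when $-pr<\alpha+1<p(s+1)$. This holds for $r=-\varepsilon$, $s=\alpha-\varepsilon$ and small $\varepsilon>0$, which gives \eqref{tail}.
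\end{proof}

\begin{prop}\label{local}
Let $f,g\in\BUC(X)$ and $\varepsilon>0$. Then $T_fT_g$ and $T_gT_f$ belong to
$$\mathcal L=\Tl\big(\{f\odot_{v,w}g:\ d(0,v)<\varepsilon,\ w\in X\}\big).$$
\end{prop}

\begin{proof}
Fix $w$. If $a=\sigma0$, then by \eqref{diag} the operator $Q_{a,a}(F_w)$ has the symbol $f\odot_{\sigma^{-1}0,\sigma^{-1}w}g$. So it lies in $\mathcal L$ when $d(a,0)<\varepsilon$. Let $\ell$ be a bounded functional annihilating $\mathcal L$. The function $\ell(Q_{a,b}(F_w))$ is holomorphic in $(\overline a,b)$ and vanishes on an open piece of the diagonal, so it vanishes identically. Hence $Q_{0,w}(F_w)\in\mathcal L$, and Proposition \ref{rep} gives $T_fT_g\in\mathcal L$.

For $T_gT_f$ the symbol on the diagonal is $f\odot_{\sigma^{-1}w,\sigma^{-1}0}g$, and we use the open set $d(a,w)<\varepsilon$ instead.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{local}, $\Tl(\J)$ is an algebra, so it equals $\T(\J)$. For the second assertion it suffices to show that $T_fT_g$ and $T_gT_f$ lie in $\Tl(\J_1)$ for all $g\in\J$ and a dense set of $f\in\J_1$. In case (a) this is again Proposition \ref{local}.

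In case (b), $\J$ is a $C^*$-algebra, and hence so is $\J_1$. Given $f_0\in\J_1$ and $r>0$, the functional calculus shows that
$$f=f_0\,(1-2r/|f_0|)_+\qquad\text{and}\qquad e=\min\{1,|f_0|/r\}$$
belong to $\J_1$, and $\|f-f_0\|_\infty\leqslant2r$. By uniform continuity of $f_0$, there is $\varepsilon>0$ such that $e=1$ on the $\varepsilon$-neighborhood of the support of $f$. If $d(0,v)<\varepsilon$, then $f\odot_{v,w}g$ vanishes off this neighborhood. Therefore $f\odot_{v,w}g=e\cdot(f\odot_{v,w}g)\in\J_1$, and Proposition \ref{local} applies.
\end{proof}

\section{Toeplitz algebras with Berezin invariant symbols}\label{nec}

We now show that the hypothesis of Theorem \ref{thmA} is also necessary. Let $C_b^\infty$ consist of the smooth functions $f$ on $X$ such that each partial derivative of $f\circ\gamma$ at $0$ is bounded independently of $\gamma\in G$. These derivatives are then bounded on every compact set, uniformly in $\gamma$, and $C_b^\infty\subset\BUC(X)$. The invariant Laplacian and, for $n=1$, the Poisson bracket are defined by
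$$\Delta f(\gamma0)=\sum_j\partial_j\overline\partial_j(f\circ\gamma)(0),\qquad\{f,g\}(\gamma0)=\frac{\partial(f\circ\gamma,g\circ\gamma)}{\partial(x,y)}(0),\quad z=x+iy.$$
For $\J\subset L^\infty(X)$ we write $\J^u=\J\cap\BUC(X)$ and $\J^\infty=\J\cap C_b^\infty$.

\begin{thm}\label{thmB}
For a Berezin invariant subspace $\J$ of $L^\infty(X)$, the following are equivalent.
\begin{itemize}
\item[(a)] $\T(\J)=\Tl(\J)$ on $A^p_\nu$ for all $\nu>\nu_0$ and $1<p<\infty$.
\item[(b)] There is an infinite set $W$ with $\inf W>\nu_0$ such that, for each $\nu\in W$, we have $\T(\J)=\Tl(\J)$ on $A^p_\nu$ for some $p$.
\item[(c)] $\J^u$ is spherically closed.
\end{itemize}
If $n=1$, they are also equivalent to
\begin{itemize}
\item[(d)] $fg\in\J$ and $\{f,g\}\in\J$ for all $f,g\in\J^\infty$.
\end{itemize}
\end{thm}

In particular, the bounded symbols fixed by an arbitrary subgroup of $G$ generate linearly on every $A^p_\nu$.

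To derive (c) from (b), we recover the Taylor coefficients of $(v,w)\mapsto f\odot_{v,w}g$ one degree at a time. The Laplacian supplies all but one coefficient in each degree, and the limit $\nu\to\infty$ supplies the missing one. This limit was used to recover the pointwise product in \cite{F20}, and to study commutative Toeplitz algebras in \cite{GQV}. We need three lemmas. Part (iii) of the first is known in various forms; see \cite{Suarez,F20}.

\begin{lem}\label{smooth}
Let $f\in L^\infty(X)$.
\begin{itemize}
\item[(i)] The map $v\mapsto(B_\nu f(\gamma v))_{\gamma\in G}$ is real analytic from $X$ to $\ell^\infty(G)$. In particular, $B_\nu f\in C_b^\infty$.
\item[(ii)] As $\nu\to\infty$, we have $B_\nu f\to f$ uniformly if $f\in\BUC(X)$, and $\nu(B_\nu f-f)\to\Delta f$ uniformly if $f\in C_b^\infty$.
\item[(iii)] On a fixed space $A^p_\nu$, we have $\|T_{B_{\nu'}f}-T_f\|\to0$ as $\nu'\to\infty$.
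\end{itemize}
Consequently, $\Delta\J^\infty\subset\J^\infty$ and $\Tl(\J)=\Tl(\J^u)$ for every Berezin invariant $\J$.
\end{lem}

\begin{proof}
(i) The function $\kappa(v,v')^\nu\langle T_{f\circ\gamma}K_{v'},K_v\rangle$ is holomorphic in $(v,\overline{v'})$ and locally bounded uniformly in $\gamma$. Hence it is holomorphic with values in $\ell^\infty(G)$. For $v'=v$ it equals $B_\nu f(\gamma v)$.

(ii) The measures $\mu_\nu$ are radial, $\int|v_j|^2d\mu_\nu=1/\nu$, and $\int|v|^3d\mu_\nu=O(\nu^{-3/2})$. Both limits follow from \eqref{ber}, the second by Taylor's formula.

(iii) Take $f$ to be Borel and put $F(\gamma)=f(\gamma0)$. By \eqref{diag}, the symbol of $Q_{a,a}(F)$ is the mean of $f$ over spheres of radius $d(0,a)$. So $a\mapsto Q_{a,a}(F)$ is bounded and norm continuous on $X$, and
$$T_{B_{\nu'}f}=\int_XQ_{a,a}(F)\,d\mu_{\nu'}(a)\longrightarrow Q_{0,0}(F)=T_f.\qedhere$$
\end{proof}

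Let $\mathcal P$ be the algebra of constant coefficient differential operators in $(v,w)\in\C^n\times\C^n$ that commute with the diagonal action of $U(n)$. By the first fundamental theorem of invariant theory \cite{Weyl}, it is generated by
$$\Delta_1=\sum_j\partial_{v_j}\partial_{\overline v_j},\qquad\Delta_2=\sum_j\partial_{w_j}\partial_{\overline w_j},\qquad D=\sum_j\partial_{\overline v_j}\partial_{w_j},\qquad\overline D=\sum_j\partial_{v_j}\partial_{\overline w_j}.$$
In particular, only even degrees occur. Put $\Delta_3=\Delta_1+\Delta_2+D+\overline D$. For $P\in\mathcal P$ and $f,g\in C_b^\infty$, define $[f,g]_P\in C_b^\infty$ by
$$[f,g]_P(\gamma0)=P\big(f(\gamma v)g(\gamma w)\big)\big|_{v=w=0}.$$
The map $(v,w)\mapsto f\odot_{v,w}g$ is smooth into $\BUC(X)$, and
\begin{equation}\label{taylor}
[f,g]_P=P(f\odot_{v,w}g)\big|_{v=w=0}.
\end{equation}

\begin{lem}\label{lap}
Let $P\in\mathcal P$ be homogeneous of degree $m$. There are $R_1,R_2,R_3\in\mathcal P$ of degree at most $m$ such that
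$$[\Delta f,g]_P=[f,g]_{\Delta_1P+R_1},\qquad[f,\Delta g]_P=[f,g]_{\Delta_2P+R_2},\qquad\Delta[f,g]_P=[f,g]_{\Delta_3P+R_3}.$$
\end{lem}

\begin{proof}
Each left side is a bidifferential operator of total order at most $m+2$ that commutes with $G$. Its value at $0$ is therefore $P'(f(v)g(w))|_{v=w=0}$ for some $P'\in\mathcal P$, and by covariance it equals $[f,g]_{P'}$ everywhere. By the Leibniz rule, the part of $P'$ of degree $m+2$ is $\Delta_1P$, $\Delta_2P$ or $\Delta_3P$, respectively. There is no part of degree $m+1$.
\end{proof}

\begin{lem}\label{limit}
Let $k\geqslant0$, and let $\Phi$ be a bounded smooth function on $X\times X$ whose derivatives of order less than $2k$ vanish at the origin. Then
$$\lim_{\nu\to\infty}\nu^k\int\Phi\,dm_\nu=\frac1{k!}(\Delta_1+\Delta_2+D)^k\Phi(0,0).$$
\end{lem}

\begin{proof}
We have $|\Phi(v,w)|\lesssim(|v|+|w|)^{2k}$. Since $\delta\leqslant1$, the Lebesgue density of $m_\nu$ has modulus at most $c_\nu^2e^{-\nu(|v|^2+|w|^2)/4}$ for $\nu\geqslant4n+4$. Replace $(v,w)$ by $(v,w)/\sqrt\nu$. By dominated convergence, the limit is the integral of the Taylor term of $\Phi$ of degree $2k$ against
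$$dm=\pi^{-2n}e^{v\cdot\overline w-|v|^2-|w|^2}dV(v)dV(w).$$
Integrating first in $w$ and then in $v$ gives
\begin{equation}\label{gauss}
\int e^{\alpha\cdot v+\beta\cdot\overline v+\alpha'\cdot w+\beta'\cdot\overline w}\,dm=e^{\alpha\cdot\beta+\alpha'\cdot\beta'+\beta\cdot\alpha'}.
\end{equation}
Comparing coefficients, we get $\int\Psi\,dm=(e^{\Delta_1+\Delta_2+D}\Psi)(0,0)$ for every polynomial $\Psi$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Theorem \ref{thmA} and Lemma \ref{smooth} show that (c) implies (a). Clearly (a) implies (b). For $n=1$, the Poisson bracket is a nonzero multiple of $[\cdot,\cdot]_{D-\overline D}$, so (c) implies (d) by \eqref{taylor}. We will show that each of (b) and (d) implies
\begin{equation}\label{all}
[f,g]_P\in\J^\infty\qquad\text{for all }f,g\in\J^\infty\text{ and }P\in\mathcal P,
\end{equation}
and that \eqref{all} implies (c). For $f,g\in\J^\infty$ and a bounded functional $\ell$ on $\BUC(X)$ annihilating $\J^u$, put
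$$\Phi(v,w)=\ell(f\odot_{v,w}g).$$
This function is bounded, smooth and $U(n)$-invariant. By averaging over $U(n)$, each of its derivatives of order $m$ at the origin equals $\ell([f,g]_P)$ for some $P\in\mathcal P$ of degree at most $m$.

\emph{Step 1: \eqref{all} implies \textup{(c)}.} Let $f,g$ be Berezin transforms of elements of $\J$. Then $\Phi$ is real analytic by Lemma \ref{smooth}(i), and its Taylor series at the origin vanishes. So $\Phi=0$, and $f\odot_{v,w}g\in\J^u$ by the Hahn--Banach theorem. Such $f,g$ are dense in $\J^u$.

\emph{Step 2: an induction for \eqref{all}.} Let $k\geqslant0$, and assume \eqref{all} in degrees less than $2k$. Let $\mathcal I$ be the homogeneous ideal of $\mathcal P$ generated by $\Delta_1,\Delta_2,\Delta_3$. By Lemma \ref{lap} and the inclusion $\Delta\J^\infty\subset\J^\infty$, \eqref{all} holds for every $P\in\mathcal I$ that is homogeneous of degree $2k$. Modulo $\mathcal I$ we have $\overline D\equiv-D$, so every homogeneous $P$ of degree $2k$ is congruent to a multiple of $D^k$. It is therefore enough to prove \eqref{all} for one homogeneous $P\equiv D^k$ of degree $2k$.

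\emph{Step 3: \textup{(d)} implies \eqref{all}.} For $k=0$ and $k=1$, take $P=1$ and $P=(D-\overline D)/2$. Since $n=1$, we have $D^2\equiv-D\overline D=-\Delta_1\Delta_2\equiv0$. So nothing is left to prove for $k\geqslant2$.

\emph{Step 4: \textup{(b)} implies \eqref{all}.} For $\nu\in W$ we have $T_fT_g\in\Tl(\J)$, and hence $B_\nu(T_fT_g)\in\J$. Since $m_\nu$ is $U(n)$-invariant, \eqref{ber} gives $B_\nu(T_fT_g)=\int f\odot_{v,w}g\,dm_\nu$, a Bochner integral in $\BUC(X)$. Thus
\begin{equation}\label{zero}
\iint\Phi(v,w)\Big(\frac{\kappa(v,v)\kappa(w,w)}{\kappa(v,w)}\Big)^\nu d\lambda(v)d\lambda(w)=c_\nu^{-2}\int\Phi\,dm_\nu=0,\qquad\nu\in W.
\end{equation}
On $\C^n$, the left side is holomorphic in the sector $|\nu|<2\operatorname{Re}\nu$. On $\B_n$ it is holomorphic for $\operatorname{Re}\nu>n$, because the base has modulus at most $1$ and argument in $(-\pi/2,\pi/2)$. If $W$ is bounded, it has an accumulation point in this domain, and \eqref{zero} holds for all weights. In any case, \eqref{zero} holds along a sequence $\nu\to\infty$.

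By the induction hypothesis, Lemma \ref{limit} applies to $\Phi$. It gives $\ell([f,g]_P)=0$ for $P=(\Delta_1+\Delta_2+D)^k\equiv D^k$. As $\ell$ is arbitrary, $[f,g]_P\in\J^\infty$. This completes the induction.
\end{proof}

\section{Toeplitz algebras over the plane and the disc}\label{one}

In one variable, far fewer weights are needed than in Theorem \ref{thmB}(b). We write $\mathbb D=\B_1$.

\begin{thm}\label{thmC}
Let $\J\subset L^\infty(X)$ be Berezin invariant and let $1<p<\infty$. Conditions \textup{(a)--(d)} of Theorem \ref{thmB} hold in each of the following cases.
\begin{itemize}
\item[(i)] $X=\C$, and $\T(\J)=\Tl(\J)$ on $A^p_\nu$ for two weights $\nu$ with irrational ratio.
\item[(ii)] $X=\mathbb D$, $\J$ is a $C^*$-algebra, and $\T(\J)=\Tl(\J)$ on $A^p_\nu$ for one weight $\nu$.
\end{itemize}
In particular, a Berezin invariant $C^*$-algebra $\J$ generates linearly on $L^p_a(\mathbb D)$ if and only if $\J^\infty$ is closed under the Poisson bracket.
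\end{thm}

Part (i) is proved by Fourier analysis. On $\C^n$ let $e_\xi(z)=e^{2i\operatorname{Re}(z\cdot\overline\xi)}$ and $t=1/\nu$. From \eqref{ber}, \eqref{gauss} and the injectivity of $B_\nu$ we obtain
\begin{equation}\label{exp}
B_\nu e_\xi=e^{-t|\xi|^2}e_\xi,\qquad B_\nu(T_{e_\xi}T_{e_\eta})=e^{-t(|\xi|^2+|\eta|^2+\xi\cdot\overline\eta)}e_{\xi+\eta},\qquad T_{e_\xi}T_{e_\eta}=e^{t\eta\cdot\overline\xi}\,T_{e_{\xi+\eta}}.
\end{equation}

For part (ii) we show that, if (d) fails, then two limits of $\J$ are mirror images of each other. A reflection reverses the order of products, so the Toeplitz operators of such a limit commute. The two lemmas below produce the reflection and rule out the commutativity.

Isometries of $\mathbb D$ may now be holomorphic or antiholomorphic. A \emph{limit map} is a map $\rho$ on $\BUC(\mathbb D)$ of the form $\rho f=\lim f\circ\gamma_i$, where $(\gamma_i)$ is a net of isometries and the convergence is locally uniform. Such a map is a unital $*$-homomorphism and commutes with every $B_\nu$. For $f\in C_b^\infty$ all derivatives converge locally uniformly, so $\rho$ also commutes with $\Delta$. The first lemma uses the higher products that Mendes and Radeschi \cite{MR} employ for algebras preserved by the Laplacian.

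\begin{lem}\label{rigid}
Let $\J\subset\BUC(\mathbb D)$ be a unital Berezin invariant $C^*$-algebra. Let $\rho,\rho'$ be limit maps with $\rho h(0)=\rho'h(0)$ for all $h\in\J$. If $\{\rho f,\rho g\}(0)\ne0$ for some real $f,g\in\J^\infty$, then there is $R\in O(2)$ such that $\rho h=(\rho'h)\circ R$ for all $h\in\J$.
\end{lem}

\begin{proof}
Put $E_0(u,h)=uh$ and
$$E_{m+1}(u,h)=\Delta E_m(u,h)-E_m(\Delta u,h)-E_m(u,\Delta h).$$
These operations preserve $\J^\infty$ and commute with limit maps. Hence
\begin{equation}\label{Em}
E_m(\rho u,\rho h)(0)=E_m(\rho'u,\rho'h)(0),\qquad u,h\in\J^\infty.
\end{equation}
By Lemma \ref{lap}, $E_m=[\cdot,\cdot]_{P_m}$, where $P_m$ is $(D+\overline D)^m=2^{-m}(\nabla_v\cdot\nabla_w)^m$ plus terms of degree at most $2m-2$. Also $E_1(u,h)(0)=\frac12\nabla u(0)\cdot\nabla h(0)$.

So the vectors $\nabla\rho h(0)$, for real $h\in\J^\infty$, have the same inner products as the vectors $\nabla\rho'h(0)$. After replacing $\rho'$ by $h\mapsto(\rho'h)\circ R$ for a suitable $R\in O(2)$, we may assume that they are equal.

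Let $m\geqslant2$, and suppose that the derivatives of $\rho h$ and $\rho'h$ of order less than $m$ agree at $0$ for all $h\in\J^\infty$. Take a real $u\in\J^\infty$ with $\rho u(0)=0$, and let $\zeta=\nabla\rho u(0)$. A term of $E_m((\rho u)^m,\rho h)(0)$ vanishes unless each of the $m$ factors $\rho u$ is differentiated. Therefore
$$E_m((\rho u)^m,\rho h)(0)=2^{-m}m!\,(\zeta\cdot\nabla)^m\rho h(0)+\cdots,$$
where the omitted terms involve only derivatives of $\rho u$ and $\rho h$ of order less than $m$. The same formula holds for $\rho'$. By the assumption on $f$ and $g$, the vector $\zeta\in\mathbb R^2$ is arbitrary. So \eqref{Em} shows that the derivatives of order $m$ agree too.

If $h$ is a Berezin transform of an element of $\J$, then $\rho h$ and $\rho'h$ are real analytic, and hence equal. Such $h$ are dense in $\J$.
\end{proof}

The next proof uses a description of the commutant of a Fuchsian group by Poincar\'e series, an idea familiar from \cite{Rad,Jones}.

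\begin{lem}\label{noncomm}
Let $\Gamma$ be a discrete group of isometries of $\mathbb D$. The operators $N_z=\sum_{\gamma\in\Gamma}k_{\gamma z}\otimes k_{\gamma z}$ are bounded on $A^2_\nu$ and norm continuous in $z$. If $Z\subset\mathbb D$ is open and nonempty, then the $N_z$, $z\in Z$, do not all commute.
\end{lem}

\begin{proof}
Let $\Lambda=\Gamma\cap G$. Fix the unitaries $\pi(\gamma)$, $\gamma\in\Lambda$, with $\pi(\mathrm{id})=I$, and write $\pi(\gamma)\pi(\sigma)=c(\gamma,\sigma)\pi(\gamma\sigma)$. On $\ell^2(\Lambda)$ define
$$l(\gamma)\mathbf 1_\sigma=c(\gamma,\sigma)\mathbf 1_{\gamma\sigma},\qquad r(\gamma)\mathbf 1_\sigma=c(\sigma,\gamma)\mathbf 1_{\sigma\gamma}.$$
We use two standard facts \cite{Klep}. The span of $r(\Lambda)$ is weak$^*$ dense in the commutant $l(\Lambda)'$. If all nontrivial conjugacy classes of $\Lambda$ are infinite, then $l(\Lambda)''$ is a factor.

Define $L_a:\ell^2(\Lambda)\to A^2_\nu$ by $L_a\mathbf 1_\sigma=\pi(\sigma)K_a$. We have $|\langle\varphi,k_x\rangle|^2\lesssim\int_{d(x,y)<1}|\varphi(y)|^2d\mu_\nu(y)$, and $\Lambda$ acts properly discontinuously. So $L_a$ is bounded locally uniformly in $a$, and it is antiholomorphic in $a$. Moreover, $\pi(\gamma)L_a=L_al(\gamma)$, and $L_ar(\gamma)$ is a scalar multiple of $L_{\gamma a}$.

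We claim that the operators $L_aL_b^*$ span a weak$^*$ dense subspace of $\mathcal N=\pi(\Lambda)'$. The weak$^*$ closure of their span contains
$$\mathcal R=\operatorname{span}\{L_aYL_b^*:\ a,b\in\mathbb D,\ Y\in l(\Lambda)'\}\subset\mathcal N.$$
Since $L_b^*\mathcal NL_a\subset l(\Lambda)'$, the space $\mathcal R$ is a $*$-algebra with $\mathcal R\mathcal N\mathcal R\subset\mathcal R$. It is nondegenerate because $L_aL_a^*\geqslant K_a\otimes K_a$. So its weak$^*$ closure contains $I$, and therefore contains $\mathcal N$. This proves the claim.

If $\Gamma=\Lambda$, put $\Psi(A)=A$. Otherwise choose $\gamma_0\in\Gamma\setminus\Lambda$ and an antiunitary $V$ sending each $k_z$ to a multiple of $k_{\gamma_0z}$, and put
$$\theta(A)=VA^*V^{-1},\qquad\Psi(A)=A+\theta(A).$$
Since $\gamma_0$ normalizes $\Lambda$ and $\gamma_0^2\in\Lambda$, the map $\theta$ is a weak$^*$ continuous involutive anti-automorphism of $\mathcal N$. In both cases $N_z=\kappa(z,z)^\nu\Psi(L_zL_z^*)$, which gives the first assertion.

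Suppose that the $N_z$, $z\in Z$, generate an abelian von Neumann algebra $\mathcal M$. Analytic continuation from the diagonal gives $\Psi(L_aL_b^*)\in\mathcal M$ for all $a,b$. By the claim, $\Psi(\mathcal N)\subset\mathcal M$.

Let $h\in L^\infty(\mathbb D)$ be real and $\Gamma$-invariant. We show that $S=T_h$ is central in $\mathcal N$. This is clear if $\Gamma=\Lambda$. Otherwise $\theta(S)=S$, and all elements of $\mathcal N$ fixed by $\theta$ lie in $\mathcal M$ and commute with $S$. If $\theta(A)=-A$, then $[S,A]$ is fixed by $\theta$, so $[S,[S,A]]=0$. Then $e^{isS}Ae^{-isS}=A+is[S,A]$ is bounded for $s\in\mathbb R$, which forces $[S,A]=0$. Thus $S$ is central. We now distinguish two cases; see \cite{Beardon} for the facts about Fuchsian groups.

If $\Lambda$ is non-elementary, it has no abelian subgroup of finite index, while centralizers of its nontrivial elements are abelian. So its nontrivial conjugacy classes are infinite. The ranges of the intertwiners $L_a$ span a dense subspace, so $\pi|_\Lambda$ is contained in a multiple of $l$. Hence $\mathcal N$ is a factor. Then every $\Gamma$-invariant $h\in L^\infty(\mathbb D)$ is constant, which is impossible for a discrete group.

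If $\Lambda$ is elementary, its limit set has at most two points. Choose $\zeta\in\partial\mathbb D$ outside the limit set and with trivial stabilizer in $\Gamma$. It has a neighborhood whose $\Gamma$-translates are disjoint. Take $\sigma_j\in G$ with $\sigma_j0\to\zeta$. For $f\in C_c(\mathbb D)$, the functions $f_j=\sum_{\gamma\in\Gamma}f\circ\sigma_j^{-1}\circ\gamma$ are $\Gamma$-invariant, and $f_j\circ\sigma_j\to f$ pointwise and boundedly. For $f,g\in C_c(\mathbb D)$, the operators $T_{f_j\circ\sigma_j}$ and $T_{g_j\circ\sigma_j}$ commute, and so do their strong limits $T_f$ and $T_g$. Letting $f$ and $g$ tend to point masses, we find that $k_z\otimes k_z$ and $k_w\otimes k_w$ commute. This is false for $z\ne w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{smooth} we may assume that $\J\subset\BUC(X)$. For each of the given weights,
\begin{equation}\label{hyp}
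B_\nu(T_fT_g)\in\J\qquad\text{for all }f,g\in\J.
\end{equation}

(i) Fix $f,g\in\J$ and a bounded functional $\ell$ annihilating $\J$, and let $\Phi(v,w)=\ell(f\odot_{v,w}g)$. We must show that $\Phi=0$. Define a $U(1)$-invariant tempered distribution $u$ on $\C^2$ by
$$u(\widehat H)=\iint\Phi H\,dVdV,\qquad\widehat H(\xi,\eta)=\iint H(v,w)e_\xi(v)e_\eta(w)\,dV(v)dV(w).$$
Let $\nu=1/t$ be one of the two weights and let $s_1,s_2,s_3>0$. By \eqref{ber} and \eqref{exp}, the element
$$B_{1/s_3}B_\nu\big(T_{B_{1/s_1}f}T_{B_{1/s_2}g}\big)$$
of $\J$ equals $\iint(f\odot_{v,w}g)H\,dVdV$, where $H$ is the $U(1)$-invariant Schwartz function with
$$\widehat H=\exp\big(-s_1|\xi|^2-s_2|\eta|^2-s_3|\xi+\eta|^2-t(|\xi|^2+|\eta|^2+\xi\overline\eta)\big).$$
Thus $u(\widehat H)=0$. Put $\omega=\operatorname{Im}(\xi\overline\eta)$, and differentiate in $(s_1,s_2,s_3)$ at $(1,1,1)$. We get $u(Pe^{-q}e^{-it\omega})=0$, where $q$ is a fixed positive definite $O(2)$-invariant quadratic form. Here $P$ is any polynomial in $|\xi|^2,|\eta|^2,|\xi+\eta|^2$, that is, any $O(2)$-invariant polynomial.

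Polynomials times $e^{-q}$ are dense in the Schwartz space. Averaging over $O(2)$, we conclude that $u(\chi e^{-it\omega})=0$ for every $O(2)$-invariant Schwartz function $\chi$. Reversing the order of the two Toeplitz operators gives $u(\chi e^{it\omega})=0$. So, for our two values $t_1$ and $t_2$,
$$u(\chi\cos t_j\omega)=u(\chi\sin t_j\omega)=0.$$

The functions $C_j=\cos t_j\omega$ and $S_j=\omega^{-1}\sin t_j\omega$ are smooth and $O(2)$-invariant. Since $t_1/t_2$ is irrational, $C_1^2+C_2^2$ and $S_1^2+S_2^2$ have no zeros. For $\chi$ of compact support, the identities
$$\chi=\sum_j\frac{\chi C_j}{C_1^2+C_2^2}\cos t_j\omega,\qquad\chi\omega=\sum_j\frac{\chi S_j}{S_1^2+S_2^2}\sin t_j\omega$$
give $u(\chi)=u(\chi\omega)=0$. By density this holds for all $O(2)$-invariant Schwartz functions $\chi$. Every $U(1)$-invariant polynomial is $P_0+\omega P_1$ with $P_0,P_1$ invariant under $O(2)$. As $u$ is $U(1)$-invariant, it annihilates all polynomials times $e^{-q}$. Hence $u=0$ and $\Phi=0$.

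(ii) We verify (d). For real $f,g\in\J^\infty$ we have
$$\{f,g\}^2=4E_1(f,f)E_1(g,g)-4E_1(f,g)^2\in\J.$$
So it suffices to prove that $\{f,g\}\in\J+\C1$. Since $\J+\C1$ also satisfies \eqref{hyp}, we may assume that $1\in\J$.

Suppose that $\{f,g\}\notin\J$. By the Stone--Weierstrass theorem, two characters of $\BUC(\mathbb D)$ agree on $\J$ and differ at $\{f,g\}$. Each character is a limit of point evaluations. Passing to subnets by the Arzel\`a--Ascoli and Tychonoff theorems, we can write the two characters as $h\mapsto\rho h(0)$ and $h\mapsto\rho'h(0)$, where $\rho,\rho'$ are limit maps given by nets in $G$. Such limit maps commute with the Poisson bracket and, by \eqref{ber}, with $(h,h')\mapsto B_\nu(T_hT_{h'})$.

Thus $\{\rho f,\rho g\}(0)\ne\{\rho'f,\rho'g\}(0)$, and we may assume that the first number is nonzero. Lemma \ref{rigid} gives $R\in O(2)$ with $\rho h=(\rho'h)\circ R$ for $h\in\J$. Rotations preserve the bracket, so $R$ is a reflection. Then $\kappa(Rv,Rw)=\kappa(w,v)$, and \eqref{ber} gives $B_\nu(T_hT_{h'})\circ R=B_\nu(T_{h'\circ R}T_{h\circ R})$. Using \eqref{hyp}, we obtain for $h,h'\in\J$
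$$B_\nu(T_{\rho h}T_{\rho h'})=\rho B_\nu(T_hT_{h'})=\big(\rho'B_\nu(T_hT_{h'})\big)\circ R=B_\nu(T_{\rho h'}T_{\rho h}).$$
So the operators $T_{\rho h}$, $h\in\J$, generate an abelian von Neumann algebra $\mathcal M$ on $A^2_\nu$.

Let $\Gamma$ be the group of isometries that fix every function in $\rho\J$. Let $Z$ be a disc about $0$ on which $(\rho f,\rho g)$ is injective and has nonzero Jacobian. If $\gamma\in\Gamma$ and $\gamma Z$ meets $Z$, then $\gamma$ is the identity on an open set, and hence everywhere. So the translates of $Z$ are disjoint and $\Gamma$ is discrete.

Suppose that $\rho\J$ does not separate $z=\sigma0\in Z$ from $z'=\sigma'0\in\mathbb D$, where $\sigma,\sigma'\in G$. Lemma \ref{rigid} applies to the limit maps $h\mapsto(\rho h)\circ\sigma$ and $h\mapsto(\rho h)\circ\sigma'$. It gives $R'\in O(2)$ with $\sigma'R'\sigma^{-1}\in\Gamma$, so $z'\in\Gamma z$.

Choose a sequence $(h_j)$ that is dense in $\rho\J$ for locally uniform convergence, and let $\mathbf h=(h_j):\mathbb D\to\C^{\mathbb N}$. For compact $L\subset Z$ we have just shown that $\Gamma L=\mathbf h^{-1}(\mathbf h(L))$. So $\mathbf 1_{\Gamma L}$ is a bounded Borel function of the $h_j$, and it lies in the weak$^*$ closure of $\rho\J$. Consequently
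$$c_\nu\int_LN_z\,d\lambda(z)=T_{\mathbf 1_{\Gamma L}}\in\mathcal M.$$
Shrinking $L$ to a point gives $N_z\in\mathcal M$ for all $z\in Z$. This contradicts Lemma \ref{noncomm}.
\end{proof}

\section{Examples over the Fock space}\label{ex}

In this last section $X=\C^n$ and $t=1/\nu$. The first three examples show that the restrictions on the weights and the dimension in Theorems \ref{thmB} and \ref{thmC} are needed.

\begin{exa}[One weight is not enough on $\C$]
Let $\J$ be the closed span of the functions $e_\xi+e_{\overline\xi}$, $\xi\in\mathbb Z+i\mathbb Z$. This is the Berezin invariant $C^*$-algebra of continuous functions with periods $\pi$ and $\pi i$ that satisfy $f(\overline z)=f(z)$. If $t\in\pi\mathbb N$, the factor $e^{t\eta\overline\xi}$ in \eqref{exp} is real, so it does not change when $\xi$ and $\eta$ are both conjugated. Hence $\J$ generates linearly for these $t$. However,
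$$\{\cos2x,\cos2y\}=4\sin2x\sin2y\notin\J.$$
So Theorem \ref{thmC}(ii) fails on $\C$. The example also shows that the ratio in Theorem \ref{thmC}(i) cannot be arbitrary, and that the condition $\inf W>\nu_0$ cannot be dropped from Theorem \ref{thmB}.
\end{exa}

\begin{exa}[Finitely many weights are not enough for $n\geqslant2$]
Let $t_1,\dots,t_N>0$ and $M>2N$. Choose distinct $s_1,\dots,s_M\in(0,\frac12)$, and put
$$\xi=(1,0,\dots,0),\qquad\eta_k=\big(is_k,\sqrt{1-s_k^2},0,\dots,0\big),\qquad h_x=\sum_kx_ke_{\xi+\eta_k}\quad(x\in\C^M).$$
Let $x(t)=(e^{its_k})_k$, and let $Y\ne\C^M$ be the span of the vectors $x(\pm t_j)$. Let $\Sigma$ consist of the $\zeta\in\C^n$ with $\operatorname{Re}\zeta_1\geqslant0$ and $\operatorname{Re}\zeta_2\geqslant0$ for which $\operatorname{Re}\zeta_1\geqslant2$ or $\operatorname{Re}\zeta_2\geqslant\sqrt3$. Let $\J$ be the closed span of
$$f=e_\xi,\qquad g=\sum_ke_{\eta_k},\qquad h_x\ \ (x\in Y),\qquad e_\zeta\ \ (\zeta\in\Sigma).$$
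Since $|\eta_k|^2=1$ and $|\xi+\eta_k|^2=2$, the space $\J$ is Berezin invariant. By \eqref{exp},
$$T_fT_g=T_{h_{x(t)}},\qquad T_gT_f=T_{h_{x(-t)}},$$
and every other product of two generators has all its frequencies in $\Sigma$. Taking Berezin transforms and Fourier--Bohr coefficients, we see that $\J$ generates linearly exactly when $x(t),x(-t)\in Y$. This holds for $t_1,\dots,t_N$. It fails for some $t$, because the vectors $x(t)$, $t>0$, span $\C^M$.
\end{exa}

\begin{exa}[The Poisson bracket is not enough for $n\geqslant2$]
Write $z_j=x_j+iy_j$. Let $\J$ consist of the $f\in\BUC(\C^n)$ for which there is a function $F$ such that, locally uniformly,
$$f(z_1,z_2+is,z_3,\dots,z_n)\longrightarrow\begin{cases}F(x_1^2+y_1^2),&s\to+\infty,\\F(x_1^2+x_2^2),&s\to-\infty.\end{cases}$$
This is a $C^*$-algebra. It is Berezin invariant, because Gaussian convolution commutes with all real orthogonal maps. The standard Poisson bracket of two elements of $\J^\infty$ lies in $\J$, with $F=0$.

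Using a cutoff in $y_2$, choose $f\in\J^\infty$ with $F(r)=r$ near $0$. The two limits of $[f,f]_{D^2}$ take the values $0$ and $\frac12$ at the origin, so $[f,f]_{D^2}\notin\J$. By \eqref{taylor} and Theorem \ref{thmB}, $\J$ fails to generate linearly for all large $\nu$.
\end{exa}

We finish by showing that uniform continuity cannot be omitted from \cite[Theorem 2.1]{WZ}.

\begin{prop}
There is a translation invariant $C^*$-algebra $\J$ of bounded continuous functions on $\C^n$ such that $\T(\J)\ne\Tl(\J)$ on every $F^p_t$, $1<p<\infty$.
\end{prop}

\begin{proof}
All functions below depend only on $x=\operatorname{Re}z_1$. Let $\psi$ be smooth and real, with $\psi(x)=x^{3/2}$ for $x\geqslant1$ and $\psi(x)=|x|^{1/2}$ for $x\leqslant-1$. Let $h=e^{i\psi}$, and let $\J$ be the closed span of the finite products
$$u(x)=\prod_jh(x+a_j)^{\epsilon_j},\qquad a_j\in\mathbb R,\ \epsilon_j=\pm1.$$
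Put $k=\sum\epsilon_j$ and $c=\sum\epsilon_ja_j$. Since $\psi'\to0$ at $-\infty$ and $\psi''\to0$ at $+\infty$, we have, locally uniformly in $s$,
$$u(x+s)=\begin{cases}e^{ik\psi(x)}+o(1),&x\to-\infty,\\e^{ik\psi(x)}e^{i(ks+c)\psi'(x)}+o(1),&x\to+\infty.\end{cases}$$
So $B_\nu u=e^{ik\psi}+o(1)$ at $-\infty$. At $+\infty$, where $\psi'\to\infty$, we have $B_\nu u=o(1)$ if $k\ne0$, and $B_\nu u=e^{ic\psi'}+o(1)$ if $k=0$.

Let $f$ be a linear combination of such products. Then there are trigonometric polynomials $P$ and $Q$ with real frequencies such that
$$B_\nu f=P\circ\psi+o(1)\ \text{ at }-\infty,\qquad B_\nu f=Q\circ\psi'+o(1)\ \text{ at }+\infty.$$
The mean value of $P$ equals $Q(0)$, since both are the sum of the coefficients of the products with $k=0$.

By \eqref{ber} and the Riemann--Lebesgue lemma, $B_\nu(T_hT_{\overline h})$ tends to $1$ at $-\infty$ and to $0$ at $+\infty$. Let $\varepsilon=\|B_\nu(T_hT_{\overline h}-T_f)\|_\infty$. By almost periodicity, $|P-1|\leqslant\varepsilon$ and $|Q|\leqslant\varepsilon$ on all of $\mathbb R$. Thus $|Q(0)-1|\leqslant\varepsilon$ and $|Q(0)|\leqslant\varepsilon$, so $\varepsilon\geqslant\frac12$. Hence $T_hT_{\overline h}\notin\Tl(\J)$.
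\end{proof}

\noindent\textbf{Remark.} Some invariance is needed for the necessity part of Theorem \ref{thmB}. By Theorem \ref{thmA}(b), the continuous functions vanishing outside a fixed $d$-ball generate linearly at every weight, yet they do not form a spherically closed space. We have not classified the linearly generating spaces that are not Berezin invariant. We also do not know whether one weight suffices for Berezin invariant $C^*$-algebras on $\B_n$ when $n\geqslant2$.

\begin{thebibliography}{99}

\bibitem{Beardon} A. F. Beardon, \emph{The Geometry of Discrete Groups}, Graduate Texts in Mathematics, vol. {\bf 91}, Springer, New York, 1983.

\bibitem{Dew} V. Dewage, \emph{Toeplitz algebra of bounded symmetric domains: A quantum harmonic analysis approach via localization}, arXiv:2502.03625.

\bibitem{DM1} V. Dewage and M. Mitkovski, \emph{Density of Toeplitz operators in rotation-invariant Toeplitz algebras}, arXiv:2310.12367.

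\bibitem{DM2} V. Dewage and M. Mitkovski, \emph{On the density of Toeplitz operators in the Toeplitz algebra over the Bergman space of the unit ball}, arXiv:2501.08385.

\bibitem{F20} R. Fulsche, \emph{Correspondence theory on $p$-Fock spaces with applications to Toeplitz algebras}, J. Funct. Anal. {\bf 279} (2020), Article 108661.

\bibitem{F24} R. Fulsche, \emph{Toeplitz operators on non-reflexive Fock spaces}, Rev. Mat. Iberoam. {\bf 40} (2024), 1115--1148.

\bibitem{F26} R. Fulsche, \emph{The correspondence of algebras and ideals in quantum harmonic analysis}, arXiv:2612.13976.

\bibitem{GQV} S. Grudsky, R. Quiroga-Barranco and N. Vasilevski, \emph{Commutative $C^*$-algebras of Toeplitz operators and quantization on the unit disk}, J. Funct. Anal. {\bf 234} (2006), 1--44.

\bibitem{Jones} V. F. R. Jones, \emph{Bergman space zero sets, modular forms, von Neumann algebras and ordered groups}, arXiv:2006.16419.

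\bibitem{Klep} A. Kleppner, \emph{The structure of some induced representations}, Duke Math. J. {\bf 29} (1962), 555--572.

\bibitem{MR} R. A. E. Mendes and M. Radeschi, \emph{Laplacian algebras, manifold submetries and the Inverse Invariant Theory Problem}, arXiv:1908.05796.

\bibitem{Rad} F. R\u{a}dulescu, \emph{The $\Gamma$-equivariant form of the Berezin quantization of the upper half plane}, Mem. Amer. Math. Soc. {\bf 133} (1998), no. 630.

\bibitem{Suarez} D. Su\'arez, \emph{The essential norm of operators in the Toeplitz algebra on $A^p(\mathbb B_n)$}, Indiana Univ. Math. J. {\bf 56} (2007), 2185--2232.

\bibitem{Werner} R. Werner, \emph{Quantum harmonic analysis on phase space}, J. Math. Phys. {\bf 25} (1984), 1404--1411.

\bibitem{Weyl} H. Weyl, \emph{The Classical Groups}, Princeton University Press, Princeton, 1939.

\bibitem{WZ} S. Wu and X. Zhao, \emph{Toeplitz algebras over Fock and Bergman spaces}, Indiana Univ. Math. J. {\bf 73} (2024), 367--419; arXiv:2105.03950.

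\bibitem{Xia} J. Xia, \emph{Localization and the Toeplitz algebra on the Bergman space}, J. Funct. Anal. {\bf 269} (2015), 781--814.

\bibitem{Zhu} K. Zhu, \emph{Analysis on Fock Spaces}, Graduate Texts in Mathematics, vol. {\bf 263}, Springer, New York, 2012.

\bibitem{Zhu2} K. Zhu, \emph{Spaces of Holomorphic Functions in the Unit Ball}, Graduate Texts in Mathematics, vol. {\bf 226}, Springer, New York, 2005.

\end{thebibliography}
\end{document}
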